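# Displaced sources and resolution in virtual source array imaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a reflector that is illuminated through a scattering slab by a finite source array and is imaged by migrating the cross correlations of a nearby passive array. Garnier and Papanicolaou showed that, in the random paraxial regime, scattering enlarges the source aperture from $b$ to $(b^2+\bar\gamma_2L^3/3)^{1/2}$ and so improves the resolution. We give a short proof. Each term of the Born series of a point source is the wave of a displaced point source. On average, therefore, the slab only moves the sources by a random vector, and the aperture formula is the sum of two variances. The proof uses no moment equation and comes with an error bound. We also bound the fluctuations of the image, and we treat randomly layered media, where the displacement points outward and resolution is lost.

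## 1. Introduction

In virtual source imaging [1], the cross correlations recorded on a passive array are processed as if the array were active. We write points as $\vec x=(x,z)\in\mathbb R^2\times\mathbb R$. Sources with density $\psi$ lie in the plane $z=0$. The slab $0<z<L$ is random, and above it the speed is a constant $c_0$. Receivers fill the square $A=[-a/2,a/2]^2$ in the plane $z=L$. A point reflector lies at $\vec y=(y,L_y)$, at the distance $R=L_y-L>0$ from this plane.

Let $\mathcal C(t,x,x')$ be the cross correlation, summed over the sources, of the signals at $\vec x=(x,L)$ and $\vec x'=(x',L)$. The image at a search point $\vec y^S$ is
$$
\mathcal I(\vec y^S)=\frac1{a^4}\int_A\int_A\mathcal C\Big(\frac{|\vec x-\vec y^S|+|\vec y^S-\vec x'|}{c_0},x,x'\Big)\,dx\,dx'. \tag{1.1}
$$
At these lags the direct wave at $\vec x$ is correlated with the echo at $\vec x'$. In the Born approximation for the reflector, the slab therefore enters at each frequency only through
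$$
K(x)=\int\psi(x_s)\,G(\vec y,x_s)\,\overline{G(\vec x,x_s)}\,dx_s , \tag{1.2}
$$
where $G(\cdot,x_s)$ is the wave sent by the source at $(x_s,0)$.

Garnier and Papanicolaou showed in [8] that the slab has no effect when $\psi\equiv1$. They treated finite arrays in [9], and the subject is presented again in [7] and [10, Chapter 10]. An enlarged effective aperture was already known in time reversal [3]. The proof in [9] has four steps:

1. It quotes the two-point moment of $G$, which comes from solving a partial differential equation [17].
2. It integrates over the sources.
3. It replaces the structure function by a parabola.
4. It evaluates a complex Gaussian integral over the receiver plane and then expands it.

Here we remove the random medium at the outset, by completing a square and applying the Itô isometry. What remains is a problem in a homogeneous medium, which a second completed square solves. No moment equation and no integral over the receiver plane appear, and the approximations follow from two elementary inequalities.

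The tools are not new. The chaos expansion of the Itô–Schrödinger equation and its relation to a compound Poisson process can be found in Gu and Komorowski [15]. The description of averaged white-noise dynamics by phase-space translations is in Fischer, Leschke and Müller [5]. For two points at the same height, Lemma 3.1 below is equivalent to the classical coherence formula [17]. Our contribution is to apply these ideas to the position of the source, so that the imaging theorem follows at once.

## 2. Summary of the results

Let
$$
X(x)=x-\frac LR\,(y-x)
$$
be the point where the line through $\vec y$ and $\vec x$ meets the source plane. In a homogeneous medium, geometrical optics gives the receiver $x$ the weight $\psi(X(x))$.

We first consider the paraxial regime. On average the slab replaces $\psi$ by $\mathbb E\,\psi(\cdot+D)$, where $D$ is a centered random vector with $\mathbb E|D|^2=\bar\gamma_2L^3/3$. For $\psi(x)=e^{-|x|^2/b^2}$ and strong scattering, the weight becomes
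$$
\psi_{\rm eff}(x)=\frac{b^2}{b_{\rm eff}^2}\exp\Big(-\frac{|x-yL/L_y|^2}{a_{\rm eff}^2}\Big),\qquad
b_{\rm eff}^2=b^2+\frac{\bar\gamma_2L^3}{3},\qquad a_{\rm eff}=\frac{R}{L_y}\,b_{\rm eff}. \tag{2.1}
$$
This formula and the resulting point spread function form the main theorem of [9] (Propositions 3.3 and 3.5; we use the numbering of the arXiv version). Subsections 3.2–3.4 contain the whole proof.

The theorem concerns the mean. In [9] the random correlation is identified with its mean by an appeal to self-averaging. Subsection 3.5 shows that for a finite array the correlation itself stays random. It also proves that the image is self-averaging when the arrays are large compared with the correlation length.

We then consider the companion result for layered media. There the weight is $\mathbb E\,\psi(x-\frac HR(y-x))$, where $H\ge L$ is a random apparent thickness, so the illumination cone cannot widen. We prove this for smooth source densities and after integration over the receivers, which is what (1.1) requires. The strong-localization formula of [9, Lemma 4.4] cannot hold as printed, and we prove a replacement for it.

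## 3. Imaging in the random paraxial regime

### 3.1. The paraxial model

Put $k=\omega/c_0$ and $\lambda=2\pi/k$. We take $k>0$, since negative frequencies follow by conjugation. In the scaling limit of [9, Section 3.1], the wave envelope in the slab obeys the Itô–Schrödinger equation [4, 12]
$$
du=\frac{i}{2k}\Delta u\,dz+\frac{ik}{2}\,u\circ dB,\qquad
\mathbb E[B(x,z)B(x',z')]=\gamma_0(x-x')\,(z\wedge z'). \tag{3.1}
$$
We assume that $\gamma_0$ is continuous and integrable, and that $\gamma_0(x)=\gamma_0(0)-\bar\gamma_2|x|^2+o(|x|^2)$ with $\bar\gamma_2>0$. The free Green's function is
$$
G_0(\vec x,\vec x_0)=\frac{k}{2\pi i(z-z_0)}\exp\Big(\frac{ik|x-x_0|^2}{2(z-z_0)}\Big),
$$
and we abbreviate $\vec x_0=(x_s,0)$ to $x_s$. If $f$ is the pulse, $\sigma_{\rm ref}$ the reflectivity and $s$ the rescaled lag measured from $2R/c_0$, the correlation is
$$
\mathcal C(s,x,x')=\frac{i\sigma_{\rm ref}c_0}{\pi}\int\omega|\hat f(\omega)|^2e^{-i\omega s}\,G_0(\vec y,\vec x')\,K(x)\,d\omega . \tag{3.2}
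$$
Here $\hat f$ decays rapidly and vanishes near $0$. Equations (3.1) and (3.2) are the model from which the proof in [9] starts, and we start from them too.

Spatial Fourier transforms are $\hat\psi(\kappa)=\int\psi(x)e^{-i\kappa\cdot x}dx$. Define the optical depth and the scattering measure by
$$
\tau=\frac{k^2\gamma_0(0)L}{4},\qquad \sigma(dp)=\frac{k^2}{4}\,\hat\gamma_0(p)\,\frac{dp}{(2\pi)^2}.
$$
The mass of $\sigma$ is $\tau/L$. The spectral representation of the noise is $\frac k2dB=\int e^{ip\cdot x}Z(dz,dp)$, where $Z$ is a Hermitian Gaussian white noise with intensity $dz\,\sigma(dp)$. In Itô form, (3.1) acquires the damping term $-\frac{\tau}{2L}u\,dz$. Iterating Duhamel's formula gives, at heights $z\ge L$, the Born series
$$
G(\vec x,x_s)=e^{-\tau/2}\sum_{n\ge0}i^n\int_{0<z_1<\dots<z_n<L}g_n(\vec x)\,Z(dz_1,dp_1)\cdots Z(dz_n,dp_n). \tag{3.3}
$$
The wave $g_n$ starts from $\delta_{x_s}$, propagates freely, and is multiplied by $e^{ip_j\cdot x}$ when it crosses the height $z_j$.

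### 3.2. The displacement of the sources

Let $(z_j,p_j)$ be the points of a Poisson process on $(0,L)\times\mathbb R^2$ with intensity $dz\,\sigma(dp)$, and put
$$
D=\frac1k\sum_jz_jp_j .
$$

**Lemma 3.1.** *For any two points $\vec x_1,\vec x_2$ at heights at least $L$,*
$$
\mathbb E\big[G(\vec x_1,x_s)\overline{G(\vec x_2,x_s)}\big]
=\mathbb E\big[G_0(\vec x_1,x_s-D)\overline{G_0(\vec x_2,x_s-D)}\big].
$$

*Proof.* Completing the square gives
$$
e^{ip\cdot x}\,G_0\big((x,z),x_s\big)=e^{ip\cdot x_s-iz|p|^2/2k}\;G_0\big((x,z),\,x_s-zp/k\big).
$$
Thus each scattering event turns the wave of a point source into the wave of another point source in the plane $z=0$. By induction,
$$
g_n(\vec x)=e^{i\theta_n}G_0\Big(\vec x,\;x_s-\frac1k\sum_{j\le n}z_jp_j\Big), \tag{3.4}
$$
where $\theta_n$ is real and does not depend on $\vec x$. In particular $|g_n|=|G_0|$, so (3.3) converges in mean square. By the Itô isometry, the left side of the lemma equals
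$$
e^{-\tau}\sum_{n\ge0}\int_{0<z_1<\dots<z_n<L}g_n(\vec x_1)\overline{g_n(\vec x_2)}\prod_{j\le n}dz_j\,\sigma(dp_j).
$$
The phases $\theta_n$ cancel, and the measures $e^{-\tau}\prod dz_j\,\sigma(dp_j)$ make up the law of the Poisson process. ∎

By the exponential formula for Poisson sums, the characteristic function of $D$ is
$$
m(\kappa)=\mathbb E\,e^{i\kappa\cdot D}=e^{-\tau g(L\kappa/k)},\qquad
g(x)=\int_0^1\Big(1-\frac{\gamma_0(tx)}{\gamma_0(0)}\Big)dt . \tag{3.5}
$$
Near the origin $g(x)\sim g_*(x):=\bar\gamma_2|x|^2/(3\gamma_0(0))$. Moreover
$$
\tau g_*(L\kappa/k)=\frac{r^2|\kappa|^2}{4},\qquad r^2:=\frac{\bar\gamma_2L^3}{3}.
$$
Hence $\mathbb E|D|^2=r^2$ and $b_{\rm eff}^2=b^2+r^2$.

### 3.3. The cross correlation for a finite source array

Let $F=b_{\rm eff}^2R/(\lambda LL_y)$ be the effective Fresnel number, and let $\beta=LL_y/(2kR)$.

**Proposition 3.2.** *If $\psi$ and $\hat\psi$ are integrable, then*
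$$
\mathbb E\,\mathcal C(s,x,x')=-\frac{i\sigma_{\rm ref}}{4\pi^3c_0R^2}\int\omega^3|\hat f(\omega)|^2\,\Psi(x)\,
\exp\Big(-i\omega\Big(s-\frac{|y-x|^2+|y-x'|^2}{2c_0R}\Big)\Big)d\omega , \tag{3.6}
$$
*where*
$$
\Psi(x)=\frac1{(2\pi)^2}\int\hat\psi(\kappa)\,m(\kappa)\,e^{i\kappa\cdot X(x)+i\beta|\kappa|^2}d\kappa . \tag{3.7}
$$
*Now let $\psi(x)=e^{-|x|^2/b^2}$. For every $\delta\in(0,\frac12]$ there is $c_\delta>0$, depending only on $\delta$ and $\gamma_0/\gamma_0(0)$, such that*
$$
\sup_x|\Psi(x)-\psi_{\rm eff}(x)|\le\frac{b^2}{b_{\rm eff}^2}\Big(2\delta+\frac1{\pi F}\Big)+e^{-c_\delta\tau}. \tag{3.8}
$$
*If $b_{\rm eff}$ is replaced by $b$ in $\psi_{\rm eff}$ and in $F$, the same difference is at most $2\tau+1/(\pi F)$.*

The two bounds cover the two cases considered in [9], both at large Fresnel number.

- When scattering is weak, $\tau\ll1$, the effective aperture is $b$.
- When scattering is strong, $\tau\gg1$, it is $b_{\rm eff}$. The last term of (3.8) accounts for the waves that have been scattered only a few times. If the fluctuations grow at fixed geometry, then $b_{\rm eff}^2/b^2$ is affine in $\tau$, so the error tends to zero relative to the peak of $\psi_{\rm eff}$.

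*Proof.* By Lemma 3.1 and Fubini's theorem,
$$
\mathbb E K(x)=\int\mathbb E[\psi(x_s+D)]\;G_0(\vec y,x_s)\overline{G_0(\vec x,x_s)}\,dx_s .
$$
Completing the square in $x_s$ gives
$$
G_0(\vec y,x_s)\overline{G_0(\vec x,x_s)}=G_0(\vec y,\vec x)\,\frac{i}{4\pi\beta}\,e^{-i|x_s-X(x)|^2/4\beta}.
$$
The factor that multiplies $G_0(\vec y,\vec x)$ is the free Schrödinger kernel with Fourier multiplier $e^{i\beta|\kappa|^2}$. The transform of $\mathbb E\,\psi(\cdot+D)$ is $\hat\psi m$. Hence $\mathbb EK=\Psi\,G_0(\vec y,\vec x)$, and (3.2) gives (3.6).

We turn to the Gaussian array, and put $m_*(\kappa)=e^{-r^2|\kappa|^2/4}$. If $m\,e^{i\beta|\kappa|^2}$ is replaced by $m_*$, then (3.7) becomes exactly $\psi_{\rm eff}(x)$. Since $\hat\psi\ge0$ and $|e^{i\beta|\kappa|^2}-1|\le\beta|\kappa|^2$,
$$
|\Psi-\psi_{\rm eff}|\le\frac1{(2\pi)^2}\int\hat\psi\,|m-m_*|\,d\kappa+\frac{\beta}{(2\pi)^2}\int\hat\psi\,m_*|\kappa|^2d\kappa . \tag{3.9}
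$$
The second term equals $4\beta b^2/b_{\rm eff}^4=b^2/(\pi Fb_{\rm eff}^2)$.

For the first term we compare $g$ with $g_*$. The inequality $1-\cos n\theta\le n^2(1-\cos\theta)$ gives $g(x)\le n^2g(x/n)$, and letting $n\to\infty$ gives $g\le g_*$. Also, $g$ is continuous, is positive away from the origin, and tends to $1$ at infinity. So $g\ge\min\{(1-\delta)g_*,c_\delta\}$ for some $c_\delta>0$. Therefore
$$
m_*\le m\le m_*^{1-\delta}+e^{-c_\delta\tau},
$$
and the first term of (3.9) is at most
$$
\frac{b^2}{b^2+(1-\delta)r^2}-\frac{b^2}{b^2+r^2}+e^{-c_\delta\tau}\le2\delta\,\frac{b^2}{b_{\rm eff}^2}+e^{-c_\delta\tau}.
$$
This proves (3.8). For the last assertion, use (3.9) with $m_*=1$ and note that $|m-1|\le2\,\mathbb P(D\ne0)\le2\tau$. ∎

### 3.4. Migration of the cross correlations

Let the search point be offset from $\vec y$ by $\xi$ in cross range and by $\eta$ in range, in the rescaled units of [9]. The paraxial lag in (1.1) is then
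$$
s=\frac{2\eta}{c_0}+\frac{|y+\xi-x|^2+|y+\xi-x'|^2}{2c_0R}.
$$

**Proposition 3.3.** *The mean image is*
$$
\mathbb E\,\mathcal I=-\frac{i\sigma_{\rm ref}}{4\pi^3c_0R^2}\int\omega^3|\hat f(\omega)|^2\,
e^{-ik(2\eta+(|\xi|^2+2\xi\cdot y)/R)}\;\Pi_0(\xi)\,\Pi(\xi)\,d\omega , \tag{3.10}
$$
*where*
$$
\Pi_0(\xi)=\operatorname{sinc}\frac{\pi a\xi_1}{\lambda R}\,\operatorname{sinc}\frac{\pi a\xi_2}{\lambda R},\qquad
\Pi(\xi)=\frac1{a^2}\int_A\Psi(x)\,e^{ik\xi\cdot x/R}dx .
$$
*For the Gaussian array, replacing $\Psi$ by $\psi_{\rm eff}$ changes $\Pi$ by at most the right side of (3.8).*

*Proof.* Insert the lag into (3.6). The terms quadratic in $x$ and $x'$ cancel and the two integrals separate. The one in $x'$ gives $\Pi_0$ and the one in $x$ gives $\Pi$. ∎

For a narrowband pulse, $\Pi_0$ and $\Pi$ can be evaluated at the carrier frequency. This yields [9, Proposition 3.5], apart from a phase dropped there, the sign of $\eta$, and the centering of the Gaussian when $y\neq0$. Taking $y=0$ and the weight $\psi_{\rm eff}$, we read off the resolution.

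- If $a_{\rm eff}\gg a$, then $\Pi\simeq(b/b_{\rm eff})^2\,\Pi_0$. The image has the same shape as for an infinite source array.
- If $a_{\rm eff}\ll a$, then
$$
\Pi(\xi)\simeq\frac{\pi b^2R^2}{a^2L_y^2}\exp\Big(-\frac{\pi^2a_{\rm eff}^2|\xi|^2}{\lambda^2R^2}\Big).
$$
Its width $\lambda R/a_{\rm eff}$ is smaller than in a homogeneous medium by the factor $b/b_{\rm eff}$.
- The weight $\psi_{\rm eff}$ does not depend on $\omega$, so the range profile is unchanged.

This completes the proof of the main theorem.

### 3.5. Statistical stability

The random image is given by (3.10) with $\Pi$ replaced by
$$
\widetilde\Pi(\xi)=\frac1{a^2}\int_A\frac{K(x)}{G_0(\vec y,\vec x)}\,e^{ik\xi\cdot x/R}dx .
$$
Let $\ell^2=\|\hat\gamma_0\|_\infty/\gamma_0(0)$ be the correlation area of the medium.

**Proposition 3.4.** *For the Gaussian array,*
$$
\int_{\mathbb R^2}\operatorname{Var}K(x)\,dx=\frac{k^2}{(2\pi)^4L_y^2}\int\hat\psi^2\,(1-m^2)\,d\kappa>0,
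\qquad \operatorname{Var}\widetilde\Pi(\xi)\le\frac{4\tau\ell^2}{a^2}.
$$

By Plancherel's identity in $s$, the first relation shows that (3.2) is random for every nonzero pulse. The second shows that the image concentrates on (3.10) when $a/\ell\to\infty$ with $\tau$, $a/a_{\rm eff}$ and $b/b_{\rm eff}$ fixed. Related stability estimates are in [2, 11, 14]. The martingale argument below is in the spirit of [2].

*Proof.* Let $U_z$ be the solution operator of (3.1), which is almost surely an isometry of $L^2$ [4]. Then $\overline K=U_L(\psi\,\overline{G(\vec y,\cdot)})$. The random input is harmless: almost surely the kernel $G$ and the operator $U_L$ define continuous maps $\psi^{1/2}L^2\to L^2_{\rm loc}$ that agree on a countable dense set. Lemma 3.1 now gives
$$
\mathbb E\|K\|_2^2=\Big(\frac{k}{2\pi L_y}\Big)^2\|\psi\|_2^2 .
$$
Subtracting $\|\mathbb EK\|_2^2$, computed from (3.7) by Plancherel, gives the first relation.

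For the second, call a *shift* any translation followed by multiplication by a plane wave of modulus one. Shifts commute up to a phase, and conjugation by $P_z=e^{iz\Delta/2k}$ maps shifts to shifts. Put
$$
V_{p,z}=P_{L-z}\,e^{ip\cdot x}P_{z-L},\qquad Q_z=P_{L-z}U_zP_{-L},\qquad \Gamma_z=Q_zV_{\kappa,0}Q_z^* .
$$
Then $V_{p,z}$ is a shift, $\|\Gamma_z\|\le1$, and
$$
dQ=i\int V_{p,z}Q\,Z(dz,dp)-\frac{\tau}{2L}Q\,dz .
$$
Since $\psi$ is a probability average of the functions $e^{i\kappa\cdot x}$, the operator $U_L\psi U_L^*$ is an average of the operators $\Gamma_L$.

Let $T_z$ be the ordered product of the $V_{p_j,z_j}$ over the points with $z_j>z$ of an independent Poisson process, and let $\mathbb E'$ denote its expectation. Fix $u,v\in L^2$. The Itô isometry, applied to the layer $(z,L)$ as in Lemma 3.1, shows that the conditional mean of $\langle v,\Gamma_Lu\rangle$ given the medium below $z$ is $\mathbb E'\langle T_z^*v,\Gamma_zT_z^*u\rangle$. This is a martingale, so only the stochastic integral survives in Itô's formula, and
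$$
\operatorname{Var}\langle v,\Gamma_Lu\rangle\le\int_0^L\!\!\int\mathbb E\,\mathbb E'\big|\langle T_z^*v,[V_{p,z},\Gamma_z]T_z^*u\rangle\big|^2\sigma(dp)\,dz .
$$

Conjugation by a fixed shift $V$ multiplies each $V_{p,z}$ by a phase linear in $p$. This phase can be absorbed into $Z$ without changing its law. So $V\Gamma_zV^*$ has the law of $\Gamma_z$ up to a constant phase, and the two terms of the commutator have equal second moments. For one of them, Plancherel's identity in $p$ gives
$$
\int\big|\langle\Gamma_z^*T_z^*v,V_{p,z}T_z^*u\rangle\big|^2\sigma(dp)\le\frac{k^2}4\|\hat\gamma_0\|_\infty\|v\|_2^2\,\|P_{z-L}u\|_\infty^2 .
$$
Consequently
$$
\operatorname{Var}\langle v,U_L\psi U_L^*u\rangle\le4\tau\ell^2\,\|v\|_2^2\sup_{0\le t\le L}\|P_{-t}u\|_\infty^2 .
$$

Take $u(x)=e^{-\delta|x-y|^2}\overline{G_0(\vec y,\vec x)}$. The Gaussian $P_{-t}u$ is bounded by $k/(2\pi R)$, and it tends to $\overline{G_0(\vec y,(\cdot,L-t))}$ as $\delta\to0$. By dominated convergence in (3.3) and (3.4), $U_L\psi U_L^*u\to\overline K$ in mean square in $L^2$. The choice $v=a^{-2}\mathbf 1_A\,e^{ik\xi\cdot x/R}/G_0(\vec y,\vec x)$ finishes the proof. ∎

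## 4. Imaging in a randomly layered medium

### 4.1. Statistics of the transmitted modes

The wavenumber is now $k/\varepsilon$, and $c^{-2}=c_0^{-2}(1+\nu(z/\varepsilon^2))$ in the slab. The process $\nu$ is bounded, centered, stationary and Markov, with the mixing properties required in [6, Chapter 6]. We put $\gamma=\int\mathbb E[\nu(0)\nu(z)]dz>0$.

A source prescribes the Dirichlet data at $z=0$. We discard evanescent and grazing modes with a real cutoff $\chi\in C_c^\infty(\{|q|<k\})$, equal to one on the directions that lead from $A$ to $\vec y$. With $\zeta=\sqrt{k^2-|q|^2}$, the wave at heights $z\ge L$ is
$$
G(\vec x,x_s)=\frac1{(2\pi\varepsilon)^2}\int\chi(q)\,\mathcal G^\varepsilon(\zeta)\,e^{i(q\cdot(x-x_s)+\zeta z)/\varepsilon}dq . \tag{4.1}
$$
By variation of constants, the real mode that vanishes at $z=0$ is $\operatorname{Im}(\alpha e^{i\zeta z/\varepsilon})$, where
$$
\alpha'=\frac{ik^2}{2\zeta\varepsilon}\,\nu\Big(\frac z{\varepsilon^2}\Big)\big(\alpha-\bar\alpha\,e^{-2i\zeta z/\varepsilon}\big),\qquad\alpha(0)=1. \tag{4.2}
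$$
Its Wronskian with the outgoing mode is constant, which gives $\mathcal G^\varepsilon=1/\overline{\alpha(L)}$.

We use the diffusion approximation for linear random equations [6, Chapters 6 and 7] in the following form. For finitely many wavenumbers $\zeta+\varepsilon h^\varepsilon$ with $h^\varepsilon\to h$, the solutions of (4.2) converge jointly in law to those of
$$
d\alpha=i\sqrt\rho\,\big(\alpha\circ dW-\bar\alpha\,e^{-2ihz}\circ d\overline{Z_\zeta}\big),\qquad\rho=\frac{\gamma k^4}{4\zeta^2}.
$$
Here $W$ is a standard real Brownian motion. The $Z_\zeta$ are complex Brownian motions with $\mathbb E|Z_\zeta(z)|^2=z$, independent of $W$ and of each other for distinct $\zeta$. All moments of the propagator of (4.2) are bounded, uniformly in $\varepsilon$ and locally uniformly in $\zeta$. The propagator has determinant one, so the same holds for $1/|\alpha|$.

Let $N$ be the chain on $\{0,1,\dots\}$ that starts at $0$ and jumps from $n$ to $n+1$ at rate $\rho(n+1)^2$ and to $n-1$ at rate $\rho n^2$. Its drift $\rho(2n+1)$ is linear, so it does not explode. Put
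$$
H=\int_0^L(2N_z+1)\,dz\ \ge L .
$$
The following representation is due to Garnier and Sølna [13]. We give a direct derivation.

**Lemma 4.1.** *If $h^\varepsilon\to h$, then*
$$
\mathbb E\big[\mathcal G^\varepsilon(\zeta+\varepsilon h^\varepsilon)\overline{\mathcal G^\varepsilon(\zeta)}\big]\to\mathbb E\,e^{ih(H-L)} .
$$
*Two such products with different $\zeta$ are asymptotically independent.*

*Proof.* Multiplying $\alpha$ by $e^{-i\sqrt\rho W}$ leaves these products unchanged. It removes $W$ from the limit equation and replaces the $Z_\zeta$ by new independent Brownian motions. This proves the independence.

With $W$ removed, $w_n^h=\alpha^n\bar\alpha^{-n-1}$ satisfies the Itô equation
$$
dw_n^h=-i\sqrt\rho\,\big[(n+1)e^{2ihz}w_{n+1}^h\,dZ_\zeta+n\,e^{-2ihz}w_{n-1}^h\,d\overline{Z_\zeta}\big]-\frac\rho2\big[(n+1)^2+n^2\big]w_n^h\,dz .
$$
Hence $M_n=e^{2inhz}\,\mathbb E[w_n^h\overline{w_n^0}]$ solves
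$$
M_n'=2inhM_n+\rho(n+1)^2(M_{n+1}-M_n)+\rho n^2(M_{n-1}-M_n),\qquad M_n(0)=1 .
$$
The $M_n$ are uniformly bounded because $|w_n^h|=1/|\alpha|$. The Feynman–Kac formula then gives $M_0(L)=\mathbb E\exp(2ih\int_0^LN_z\,dz)$. ∎

### 4.2. The migrated cross correlation

Let $L_{\rm loc}=4c_0^2/(\gamma\omega_0^2)$, where $\omega_0$ is the carrier frequency, and put
$$
t=\frac{|x-y|}{R},\qquad\Lambda_0=\frac{L\,\omega^2}{L_{\rm loc}\,\omega_0^2},\qquad\Lambda=\Lambda_0(1+t^2),\qquad
G_0^\varepsilon(x)=\frac{kR\,e^{ik|\vec y-\vec x|/\varepsilon}}{2\pi i\varepsilon|\vec y-\vec x|^2}.
$$

**Proposition 4.2.** *Let $\psi$ and $\hat\psi$ be integrable, and let*
$$
\Psi(x)=\mathbb E\,\psi\Big(x-\frac HR(y-x)\Big),\qquad\text{with }\rho=\Lambda/L. \tag{4.3}
$$
*For every deterministic family $v^\varepsilon$ bounded in $L^2(A)$,*
$$
\varepsilon\int_A(K-\Psi G_0^\varepsilon)\,v^\varepsilon\,dx\to0\quad\text{in mean square.}
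$$

The choice $v^\varepsilon=e^{-ik|\vec y^S-\vec x|/\varepsilon}$ gives the integral over $x$ in (1.1). At each frequency, the image is thus the one for a homogeneous medium and an infinite source array, with the receiver $x$ weighted by $\Psi(x)$. This weight is the truncation function of [9, Proposition 4.3].

*Proof.* Insert (4.1) in (1.2), and write the wave vector of the first factor as $q'=q+\varepsilon\kappa$. Then
$$
K(x)=\frac1{(2\pi\varepsilon)^2}\int\Phi^\varepsilon(q)\,e^{i(q\cdot(y-x)+\zeta R)/\varepsilon}dq, \tag{4.4}
$$
$$
\Phi^\varepsilon(q)=\frac1{(2\pi)^2}\int\hat\psi(\kappa)\,\chi(q')\chi(q)\,\mathcal G^\varepsilon(\zeta')\overline{\mathcal G^\varepsilon(\zeta)}\,e^{i\kappa\cdot y+i(\zeta'-\zeta)L_y/\varepsilon}d\kappa .
$$
We have $(\zeta'-\zeta)/\varepsilon\to-\kappa\cdot q/\zeta$. Lemma 4.1 and dominated convergence give
$$
\mathbb E\,\Phi^\varepsilon(q)\to\Phi(q):=\chi(q)^2\,\mathbb E\,\psi\big(y-(H+R)q/\zeta\big).
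$$
They also show that the kernel $\mathbb E[(\Phi^\varepsilon-\Phi)(q_1)\overline{(\Phi^\varepsilon-\Phi)(q_2)}]$ is bounded and tends to zero when $|q_1|\ne|q_2|$. It therefore tends to zero in $L^2$.

By Plancherel, $\varepsilon\int Kv^\varepsilon dx$ is the integral of $\Phi^\varepsilon$ against a deterministic function of $L^2$ norm $\|v^\varepsilon\|_2/2\pi$. So $\Phi^\varepsilon$ can be replaced by $\Phi$, with an error that vanishes in mean square.

For smooth $\Phi$, stationary phase evaluates (4.4) as $\Phi(q(x))G_0^\varepsilon+o(1/\varepsilon)$, where $q(x)=k(y-x)/|\vec y-\vec x|$. After multiplication by $\varepsilon$, both expressions are uniformly bounded linear maps of $\Phi\in L^2$ into $L^2(A)$. The evaluation thus extends to our $\Phi$ by density. At $q(x)$ we have $q/\zeta=(y-x)/R$ and $\rho L=\Lambda$. ∎

### 4.3. The loss of resolution

**Proposition 4.3.** *Let $y$ be interior to $A$. Let $\psi$ be continuous, with $0\le\psi\le1$ and $\psi(y)>0$, and let it vanish outside the disc of radius $b$ about $y$.*

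1. *We have $|\Psi-\psi(X)|\le\Lambda$, and $\Psi=0$ for $t>b/L_y$. If $\psi$ is nonincreasing along rays from $y$, then $\Psi\le\psi(X)$.*
2. *If $\Lambda\ge1$, then $\Psi(x)\le4\,(\Lambda b/Lt)^{1/2}e^{-\Lambda/4}$.*
3. *As $\Lambda_0\to\infty$ at fixed geometry, $\int_A\Psi\,dx=e^{-\Lambda_0/4+o(\Lambda_0)}$, and $\Psi/\int_A\Psi\,dx$ converges weakly to $\delta_y$.*

Thus layering never widens the illumination cone, and strong localization closes it. High frequencies are damped at the exponential rate $L\omega^2/(4L_{\rm loc}\omega_0^2)$, which is the rate behind the loss of range resolution in [9].

Lemma 4.4 of [9] asserts more, namely that $\Psi$ is a Gaussian in $t$ with peak of order $(L_{\rm loc}/L)^{3/2}e^{-\Lambda_0/4}$. This is incompatible with (4.3), which gives $\Psi(y)=\psi(y)$ for every $L_{\rm loc}$. We therefore do not claim that lemma or the explicit profiles deduced from it.

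*Proof.* The argument of $\psi$ in (4.3) lies on the ray from $y$ through $X(x)$, at the distance $(R+H)t\ge L_yt$ from $y$. Also $\mathbb P(H\ne L)\le\Lambda$. This proves the first assertion.

Measure height in units of $1/\rho$, so that $\rho H=\int_0^\Lambda(2N_u+1)\,du$. The generator of $N$ is symmetric, and its Dirichlet form satisfies Hardy's inequality [16, Theorems 326 and 331]:
$$
\sum_{n\ge0}(n+1)^2(f_{n+1}-f_n)^2\ge\frac14\sum_{n\ge0}f_n^2
$$
for finitely supported $f$, with $1/4$ the best constant. So the principal eigenvalue $\mu_n$ of the chain killed on leaving $\{0,\dots,n\}$ decreases to $1/4$. The spectral theorem with Cauchy–Schwarz, and the positivity of the principal eigenvector, give respectively
$$
\mathbb P(N_u\le n)\le\sqrt{n+1}\,e^{-u/4},\qquad
\mathbb P\Big(\max_{[0,u]}N\le n\Big)\ge c_ne^{-\mu_nu},\quad c_n>0. \tag{4.5}
$$

We have $\Psi\le\mathbb P(\rho H\le M)$ with $M=\Lambda b/(Lt)$, and this vanishes unless $M\ge\Lambda\ge1$. On the event $\rho H\le M$, the inequality $2N_u+1\le2M$ holds on at least half of $[\Lambda-1,\Lambda]$. The first bound in (4.5) then gives $\Psi\le2\sqrt{M+1/2}\;e^{(1-\Lambda)/4}$, which implies the second assertion.

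On the event in the second bound of (4.5), with $u=\Lambda$, we have $H\le(2n+1)L$. Hence $\Psi\ge\frac12\psi(y)\,c_ne^{-\mu_n\Lambda}$ on a neighborhood of $y$ that does not depend on $\Lambda_0$. Taking $n$ large and the neighborhood small gives $\int_A\Psi\ge e^{-\Lambda_0/4-o(\Lambda_0)}$. The second assertion gives the matching upper bound. It also bounds the mass in $t\ge t_0$ by $e^{-\Lambda_0(1+t_0^2)/4+o(\Lambda_0)}$, which proves the concentration at $y$. ∎
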